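\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,proof}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\seq}{\Rightarrow}
\newcommand{\LJ}{\mathrm{LJ}}
\newcommand{\HLJ}{\mathrm{HLJ}}
\newcommand{\NLJ}{\mathrm{NLJ}}
\newcommand{\IL}{\mathrm{IL}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\Hr}{\mathit{Hr}}
\newcommand{\Bd}{\mathit{Bd}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\ub}{\mathrm{ub}}

\begin{document}

\title{Systems of Rules of Arbitrary Level:\\ Embeddings and Expressive Power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

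Two questions locate a proof formalism among its competitors: which other formalisms it can simulate, and which logics it can capture analytically. This paper addresses both for \emph{systems of rules}, introduced by Negri~\cite{Negri}. In a system, an application of one rule licenses the use of further rules above its premisses, and these may license others in turn. The length of the longest such chain is the \emph{level} of the system.

Level two is well understood. Ciabattoni and Genco~\cite{CG16,CG18} proved that, over intuitionistic logic, 2-systems and hypersequent rules~\cite{Avron} derive the same sequents; modal versions were studied in~\cite{Pav}. Any finite set of structural hypersequent rules can be \emph{completed}, that is, replaced by an equivalent finite analytic set~\cite{CGT}. Lauridsen~\cite{Lau} characterised the logics obtained in this way, and showed that the logics $\BD_n$ of bounded depth, for $n\ge2$, are not among them. For higher levels, the analyticity theorem of~\cite{Negri} concerns rules acting on atoms, and so does not cover axiom schemata.

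We remove the restriction to two levels and prove the following.

$(i)$ Systems of arbitrary level are equivalent to rules on hypersequents that may be nested. Both embeddings preserve cut-freeness and introduce no new formulae (Theorems~\ref{thm:sys-hyp} and~\ref{thm:hyp-sys}). With cut, $n$-systems correspond to nesting depth $n-2$ (Corollary~\ref{cor:depth}). The theorem of~\cite{CG18} is the case $n=2$.

$(ii)$ Structural systems capture exactly the cofinal subframe logics, i.e.\ the logics with disjunction-free axioms, and capture each of them \emph{analytically} (Theorem~\ref{thm:analytic}). We characterise the logics of each level (Theorem~\ref{thm:levels}) and show that every level adds new ones (Corollary~\ref{cor:strict}).

$(iii)$ The analytic calculi of $(ii)$ are in general infinite, and this cannot be avoided. There is a logic defined by two structural 3-systems for which no finite set of structural systems, of whatever levels, has the subformula property (Theorem~\ref{thm:nofinite}). Finite completion thus holds at level two and fails at every higher level.

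Beyond hypersequents, analytic calculi for intermediate logics have been obtained with labels~\cite{DN} and with nested sequents. The latter were given for intuitionistic logic in~\cite{Fit}, for the logics $\BD_n$ in~\cite{CST}, and for G\"odel logic in~\cite{Lyon}. Our nested rules inspect non-adjacent nodes, as do the reachability rules of~\cite{Lyon}. Rules that discharge rules go back to~\cite{SH}. Our saturation arguments follow Sch\"utte's method for cut-free completeness, and the use of monotone maps from unravellings comes from the analysis of subframe formulae in~\cite{IJY}. The link between hypersequents and axioms instantiated by conjunctions of subformulae is due to~\cite{CLR}.

\medskip\noindent
Section~\ref{sec:pre} defines the two formalisms and Section~\ref{sec:rules} translates their rules. Section~\ref{sec:emb} embeds derivations in both directions, proving $(i)$. Section~\ref{sec:app} contains $(ii)$ and $(iii)$.

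\section{Preliminaries}\label{sec:pre}

Formulae are built from variables and $\bot$ by $\wedge,\vee,\to$, and $\neg\varphi$ is $\varphi\to\bot$. In a sequent $\Gamma\seq\Pi$, $\Gamma$ is a finite set of formulae and $\Pi$ has at most one element. We put $(\Gamma\seq\Pi)^*=\bigwedge\Gamma\to\bigvee\Pi$. The calculus $\LJ$ for intuitionistic logic $\IL$ has the axioms $\Gamma,\varphi\seq\varphi$ and $\Gamma,\bot\seq\Pi$, weakening on both sides, and the rules
\[
\begin{array}{c}
\infer{\Gamma,\varphi\wedge\psi\seq\Pi}{\Gamma,\varphi,\psi\seq\Pi}\quad
\infer{\Gamma\seq\varphi\wedge\psi}{\Gamma\seq\varphi&\Gamma\seq\psi}\quad
\infer{\Gamma,\varphi\vee\psi\seq\Pi}{\Gamma,\varphi\seq\Pi&\Gamma,\psi\seq\Pi}\quad
\infer{\Gamma\seq\varphi_1\vee\varphi_2}{\Gamma\seq\varphi_i}\\[2ex]
\infer{\Gamma,\varphi\to\psi\seq\Pi}{\Gamma\seq\varphi&\Gamma,\psi\seq\Pi}\quad
\infer{\Gamma\seq\varphi\to\psi}{\Gamma,\varphi\seq\psi}\quad
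\infer[(cut)]{\Gamma\seq\Pi}{\Gamma\seq\varphi&\Gamma,\varphi\seq\Pi}
\end{array}
\]

The next definition iterates the notion of 2-system of~\cite{CG18}.

\begin{definition}\label{def:system}
A \emph{system of rules} is a finite tree, with at least two nodes, of rule schemata. Its leaves, the \emph{top rules}, have the form
\[
\infer{\Sigma,\Gamma\seq\Lambda}{\Delta_1,\Gamma\seq\Lambda_1&\dots&\Delta_m,\Gamma\seq\Lambda_m}
\]
with $m\ge0$. An \emph{inner rule} $r$, with children $r_1,\dots,r_k$, has the form
\[
\infer[(r)]{\Sigma,\Gamma\seq\Pi}{\Delta_1,\Gamma\seq\Lambda_1&\dots&\Delta_m,\Gamma\seq\Lambda_m&\infer*{\Gamma\seq\Pi}{[r_1]}&\dots&\infer*{\Gamma\seq\Pi}{[r_k]}}
\]
In both cases the $\Delta_j,\Gamma\seq\Lambda_j$ are the \emph{side premisses}; the other premisses are \emph{discharging}. The root is the \emph{bottom rule}; it has $m=0$ and $\Sigma=\emptyset$. The remaining inner rules are \emph{middle rules}.

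The expressions $\Sigma,\Lambda,\Delta_j,\Lambda_j$ are built from metavariables for formulae, sets of formulae and succedents. The system is \emph{structural} if they consist of metavariables alone. Each metavariable is either \emph{shared} or \emph{local} to one rule. The displayed $\Gamma$ and $\Pi$ are local metavariables that occur only where shown. Top rules may have further local metavariables; inner rules may not.

An \emph{$n$-system} is a system with at most $n$ rules on each branch.
\end{definition}

An \emph{instance} of a rule of $S$ is that rule together with values for the shared metavariables of $S$; its children carry the same values. An application of the instance also chooses values for its local metavariables. An application of $r$ \emph{discharges} the as yet undischarged applications of $r_i$ above its $i$-th discharging premiss. For a set $\bS$ of systems, a derivation in $\LJ+\bS$ is one in which all applications of top and middle rules are discharged.

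\begin{example}\label{ex:bd}
The $(n+1)$-system $\Bd_n$ has shared metavariables $\varphi_1,\dots,\varphi_n$ and inner rules $r_0,\dots,r_{n-1}$ without side premisses. Here $r_0$ is the bottom rule, and $r_i$ has $\Sigma=\{\varphi_i\}$ for $i\geq1$. The children of $r_{i-1}$ are $t_i$ and $r_i$, and the top rules are
\[
\infer[(t_i)]{\Gamma\seq\Pi}{\varphi_i,\Gamma\seq\Pi}\qquad\qquad
\infer[(r_n)]{\varphi_n,\Gamma\seq}{}
\]
with $\Pi$ local.
\end{example}

\begin{definition}
A \emph{nested hypersequent} $H$ is a finite $\mid$-separated multiset of \emph{components}. A component is a sequent or a \emph{bracket} $\Sigma\seq[H']$, where $H'$ is a nested hypersequent and $\Sigma$, the \emph{label}, is a finite set of formulae. The \emph{nodes} of $H$ are its outermost level and its brackets, and $v\le w$ means that $w$ is $v$ or lies inside $v$. We write $H+_vC$ for the result of adding the component $C$ at the node $v$. The \emph{depth} of $H$ is the largest number of brackets nested in one another.
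\end{definition}

One reads $\mid$ as disjunction and $\seq$ as implication. The calculus $\NLJ$ has, for each axiom or rule of $\LJ$ with premisses $C_1,\dots,C_m$ and conclusion $C$, the rule from $H+_vC_1,\dots,H+_vC_m$ to $H+_vC$. It also has, for sequents $C$,
\[
\infer[(EW)]{H+_vC}{H}\qquad
\infer[(EC)]{H+_vC}{H+_vC+_vC}\qquad
\infer[(nest)]{H+_v(\Sigma,\Gamma\seq\Pi)}{H+_v(\Sigma\seq[\Gamma\seq\Pi])}
\]
Its depth~$0$ fragment is the hypersequent calculus $\HLJ$.

\medskip\noindent
\emph{Terminology.} A \emph{$\Phi$-derivation} is one whose antecedents, succedents and labels are subsets of $\Phi$. A calculus has the \emph{subformula property} if every derivable sequent has a $\Phi$-derivation, where $\Phi$ is the set of its subformulae. It is \emph{analytic} if this derivation can moreover be chosen cut-free. It \emph{captures} an intermediate logic $L$ if it derives exactly the sequents $C$ with $C^*\in L$.

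A frame is a poset, and an $L$-frame is one that validates $L$. We say that $L$ has the \emph{finite model property} if it is the logic of its finite rooted frames. A \emph{cofinal subframe logic} is an intermediate logic axiomatised by formulae without $\vee$; a \emph{subframe logic} is one axiomatised by formulae without $\vee$ and $\bot$. We use the following known facts.

\begin{theorem}[\cite{McKay,Zak}; see {\cite[Section 11.3]{CZ}}]\label{thm:known}
A cofinal subframe logic $L$ has the finite model property, and every subposet of a finite $L$-frame that contains all its maximal points is an $L$-frame. If $L$ is a subframe logic, every non-empty subposet of a finite $L$-frame is an $L$-frame.
\end{theorem}

\section{From systems to nested rules and back}\label{sec:rules}

Let $S$ be a system. We write $\Sigma_r,\Gamma_r$ for the $\Sigma,\Gamma$ of its rule $r$. An application of the nested rule $\Hr_S$ is given by values for all metavariables of $S$, a nested hypersequent $H$, and a monotone map $f$ from the tree $S$ to the nodes of $H$. For each middle rule $r$, the node $f(r)$ must be a bracket whose label includes $\Sigma_r\cup\Gamma_r$. Then
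\begin{itemize}
\item the premisses are all $H+_{f(r)}C$, where $r$ is a rule of $S$ and $C$ is a side premiss of $r$;
\item the conclusion is $H$ with the conclusion of each top rule $t$ added at $f(t)$.
\end{itemize}
This is a local rule: its correctness depends only on its premisses and conclusion. We put $\Hr(\bS)=\{\Hr_S:S\in\bS\}$.

Conversely, a nested rule presented in this form determines a system. The tree of its active nodes gives the inner rules, and each active component of the conclusion, with the premisses linked to it, gives a top rule. For 2-systems and $H$ of depth~$0$, these are the two translations of~\cite[Section~3]{CG18}.

\begin{example}
The following is an application of $\Hr_{\Bd_2}$:
\[
\infer{G\mid\Gamma_1\seq\Pi_1\mid\varphi_1\seq[G'\mid\Gamma_2\seq\Pi_2\mid\varphi_2,\Gamma_3\seq\ ]}
{G\mid\varphi_1,\Gamma_1\seq\Pi_1\mid\varphi_1\seq[G']&&G\mid\varphi_1\seq[G'\mid\varphi_2,\Gamma_2\seq\Pi_2]}
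\]
\end{example}

\section{Embedding the two formalisms}\label{sec:emb}

The systems in this section need not be structural. Neither embedding requires derivations to be in a normal form.

\subsection{From systems to nested derivations}

\begin{theorem}\label{thm:sys-hyp}
Any $\Phi$-derivation $\D$ of a sequent $C_0$ in $\LJ+\bS$ can be transformed into a $\Phi$-derivation of $C_0$ in $\NLJ+\Hr(\bS)$, which is cut-free if $\D$ is. If no branch of $\D$ has more than $d$ applications of middle rules, only nested hypersequents of depth at most $d$ are used.
\end{theorem}

\begin{proof}
For an occurrence $o$ of a sequent in $\D$, let $v(o)$ be the first application of a middle rule on the way from $o$ down to the root. If there is none, $v(o)$ is the outermost node. Call a set $O$ of occurrences \emph{initial} if it contains the root and, with each of its members, all occurrences below it.

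An initial set determines a nested hypersequent $H(O)$. Its brackets are the applications $a$ of middle rules that have a premiss in $O$. If $o$ is the conclusion of $a$, then $a$ is placed at $v(o)$ and labelled with the antecedent of $o$. Each $o\in O$ contributes its sequent at the node $v(o)$.

The smallest initial set gives $C_0$. We derive every $H(O)$ by downward induction on $|O|$. Thus $H(O\cup\{o'\})$ is available whenever $o'\notin O$ is a premiss of an application whose conclusion is in $O$.

\smallskip\noindent\textbf{\emph{Case 1.}} Some axiom or rule of $\LJ$ has its conclusion $o$ in $O$ and no premiss in $O$. For each of its premisses $C_j$ we have derived $H(O)+_{v(o)}C_j$. Apply the same rule at $v(o)$, and then $(EC)$.

\smallskip\noindent\textbf{\emph{Case 2.}} Some application $a$ of an inner rule has its conclusion $o$ in $O$, no side premiss in $O$, and a discharging premiss $o'\notin O$. If $a$ is a bottom rule, or has another discharging premiss in $O$, then $o'$ repeats a sequent already present at $v(o')$, and $(EC)$ suffices. Otherwise
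\[H(O\cup\{o'\})=H(O)+_{v(o)}(\Sigma,\Gamma\seq[\Gamma\seq\Pi]),\]
where $\Sigma,\Gamma\seq\Pi$ is the sequent of $o$. Apply $(nest)$ and $(EC)$.

\smallskip\noindent\textbf{\emph{Case 3.}} Neither case applies. Proceeding from the leaves of $\D$, call an application of a rule of a system \emph{blocked} if its conclusion is in $O$, none of its side premisses is in $O$, and it discharges a blocked application above each of its discharging premisses.

We claim that the subderivation of each $o\in O$ contains a blocked application that is not discharged within that subderivation. Argue by induction on the subderivation. If its last step has a non-discharging premiss in $O$, the induction hypothesis for that premiss suffices. Otherwise, as Case~1 fails, the last step belongs to a system. As Case~2 fails, all its discharging premisses, if any, are in $O$. The induction hypothesis gives a blocked application above each of them. If the last step discharges all of these, it is itself blocked. If not, one of them is as required.

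At the root of $\D$ the claim gives a blocked application of the bottom rule of some $S\in\bS$. Unfolding the definition, we obtain a blocked application $a_r$ of every rule $r$ of $S$, such that $a_r$ discharges $a_{r_i}$ for each child $r_i$. These applications agree on the shared metavariables.

For a middle rule $r$ put $f(r)=a_r$. This is a bracket of $H(O)$, since the discharging premisses of $a_r$ are in $O$, and its label is $\Sigma_r\cup\Gamma_r$. For any other rule put $f(r)=v(o)$, where $o$ is the conclusion of $a_r$. The map $f$ is monotone, so it defines an application of $\Hr_S$ with $H=H(O)$. Its premisses are the $H(O\cup\{o'\})$ for the side premisses $o'$ of the $a_r$. These are derived, because $o'\notin O$. Its conclusion adds to $H(O)$ only sequents that are already present at the same nodes, and $(EC)$ removes them.

\smallskip
All formulae used come from $\D$. A cut is used only in Case~1, to copy a cut of $\D$. Brackets nested in one another lie on one branch of $\D$, which gives the bound on the depth.
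\end{proof}

\subsection{From nested derivations to systems}\label{sec:points}

Fix $\bS$ and a finite set $\Phi$ of formulae, and fix whether or not cut is allowed. All sequents in this subsection consist of formulae in $\Phi$. The letters $X,Y$ range over sets whose elements are members of $\Phi$ or instances of rules of $\bS$. Write
\[X\vdash\Gamma\seq\Pi\]
if $X\cap\Phi,\Gamma\seq\Pi$ has a $\Phi$-derivation whose undischarged applications of top and middle rules are all applications of instances in $X$. We abbreviate $X\vdash{}\seq\Pi$ to $X\vdash\Pi$.

By weakening, $\vdash$ is monotone in $X$. Since all rules have an arbitrary context $\Gamma$, the sequents $C$ with $X\vdash C$ are closed under the allowed rules of $\LJ$ and under the top rules in $X$. A \emph{point} is a set $X$ that, for some $\Pi$, is maximal with $X\nvdash\Pi$.

\begin{lemma}\label{lem:points}
\begin{enumerate}
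\item[(a)] If $X\nvdash\Gamma\seq\Pi$, there is a point $Y\supseteq X\cup\Gamma$ with $Y\nvdash\Pi$.
\item[(b)] A point $X$ contains all instances of bottom rules. If it contains an instance $r$ of an inner rule with $\Sigma_r\subseteq X$, and $X\vdash\Delta_j\seq\Lambda_j$ for all $j$, then it contains a child of $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Derivations are finite, so (a) follows from Zorn's lemma. For (b), let $X$ be maximal with $X\nvdash\Pi$. Adding a bottom rule to $X$ does not change $\vdash$, so $X$ contains it. If no child of $r$ is in $X$, then $X\cup\{r_i\}\vdash\Pi$ for every $i$. Applying $r$ with $\Gamma=X\cap\Phi$ discharges the $r_i$ and gives $X\vdash\Pi$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:hyp-sys}
If a sequent $C_0$ has a (cut-free) $\Phi$-derivation in $\NLJ+\Hr(\bS)$, then it has a (cut-free) $\Phi$-derivation in $\LJ+\bS$.
\end{theorem}

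\begin{proof}
We may take $\Phi$ finite. A \emph{refutation} of a nested hypersequent is a monotone assignment of points $X_v$ to its nodes, such that $X_v$ includes the label of $v$ and $X_v\nvdash C$ for every sequent $C$ at $v$. If $\emptyset\nvdash C_0$, then $C_0$ has a refutation by Lemma~\ref{lem:points}(a). It therefore suffices to show that, whenever the conclusion of a rule has a refutation, so has one of its premisses.

For $(EW)$ and $(EC)$ this is trivial. For the axioms and rules of $\LJ$ it is the closure property noted above. For $(nest)$, Lemma~\ref{lem:points}(a) supplies the point for the new bracket.

Consider a refutation of the conclusion of $\Hr_S$, and suppose that it refutes no premiss. Then $X_{f(r)}\vdash C$ for every side premiss $C$ of every rule $r$. For an inner rule $r$ this gives $X_{f(r)}\vdash\Delta_j\seq\Lambda_j$ for all $j$, and $\Sigma_r\subseteq X_{f(r)}$, by the condition on labels. We have $r\in X_{f(r)}$ for the bottom rule. Whenever this holds for an inner rule $r$, Lemma~\ref{lem:points}(b) gives a child $r_i\in X_{f(r)}\subseteq X_{f(r_i)}$. We thus reach a top rule $t\in X_{f(t)}$. So $X_{f(t)}\vdash C$ for the conclusion $C$ of $t$, contrary to the definition of a refutation.
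\end{proof}

\begin{remark}
For 2-systems, Theorem~\ref{thm:sys-hyp} produces derivations in $\HLJ+\Hr(\bS)$. At depth~$0$ the context $\Gamma$ in top rules is not needed. Indeed, Theorem~\ref{thm:sys-hyp} does not use it, and in Theorem~\ref{thm:hyp-sys} one can work with a single set $X$ of rule instances, maximal with $X\nvdash C_0$. Both directions of the theorem of~\cite{CG18} are therefore included.
\end{remark}

\subsection{Bounding the depth}

Given values for the metavariables of $S$, define for each rule $r$
\[
\alpha_r\;=\;\bigwedge\Sigma\wedge\bigwedge_j(\Delta_j\seq\Lambda_j)^*\to\beta_r ,
\]
where $\beta_r$ is $\bigvee\Lambda$ for a top rule and $\alpha_{r_1}\vee\dots\vee\alpha_{r_k}$ for an inner rule. The formula at the bottom rule is called an \emph{$S$-formula}. If $S$ is structural, its \emph{axiom} $\alpha(S)$ is the $S$-formula obtained by taking distinct propositional variables as values.

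\begin{lemma}\label{lem:axiom}
\begin{enumerate}
\item[(a)] If $S$ is an $n$-system, every $S$-formula is derivable in $\LJ+\{S\}$ with at most $n-2$ middle rules on each branch.
\item[(b)] If $C$ has a $\Phi$-derivation in $\LJ+\bS$, then $C^*$ follows in $\IL$ from $S$-formulae with $S\in\bS$. For structural $\bS$, these can be taken to be substitution instances of the $\alpha(S)$ by conjunctions of members of $\Phi\cup\{\bot\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Starting from the leaves of $S$, we derive $\seq\alpha_r$ leaving only $r$ undischarged. Let $\Gamma$ be the set of the formulae $(\Delta_j\seq\Lambda_j)^*$. The side premisses of $r$ are then derivable in $\LJ$. If $r$ is inner, $\Gamma\seq\beta_r$ follows from each $\seq\alpha_{r_i}$. One application of $r$, followed by rules of $\LJ$, yields $\seq\alpha_r$.

(b) In the structural case we consider only values made of members of $\Phi\cup\{\bot\}$. This is no loss: replacing by $\bot$ every other formula in the values changes no sequent of the derivation. Take a Kripke model in which all the $S$-formulae considered are true everywhere.

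Say that an instance $r$ \emph{holds} at a world $w$ if $w\Vdash\alpha_r$ for all values of the local metavariables. Bottom rules hold everywhere. Suppose that an inner rule $r$ holds at $w$ and that $w$ forces the antecedent of $\alpha_r$, which involves only shared metavariables. Then some child holds at $w$. Otherwise we could combine values refuting each $\alpha_{r_i}$ at $w$, because different subtrees have disjoint local metavariables.

We show by induction that $w$ forces the end-sequent of a subderivation whenever the instances undischarged in it hold at $w$. The rules of $\LJ$ are sound. If the last rule is a rule $r$ of a system, let $w'\ge w$ force $\Sigma,\Gamma$. The induction hypothesis for the side premisses shows that $w'$ forces the antecedent of $\alpha_r$. If $r$ is a top rule, then $w'\Vdash\bigvee\Lambda$. Otherwise some $r_i$ holds at $w'$, and the induction hypothesis at $w'$ for the $i$-th discharging premiss gives $w'\Vdash\bigvee\Pi$. Hence $C^*$ is true in the model, and Kripke completeness of $\IL$ concludes the proof.
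\end{proof}

\begin{corollary}\label{cor:depth}
Let $\bS$ be a set of $n$-systems. A sequent is derivable in $\LJ+\bS$ if and only if it is derivable in $\NLJ+\Hr(\bS)$ using nested hypersequents of depth at most $n-2$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:axiom}, a derivable sequent is obtained from an $\LJ$ derivation by cuts with derivations of $S$-formulae, and then each branch has at most $n-2$ middle rules. Apply Theorem~\ref{thm:sys-hyp}. The converse is Theorem~\ref{thm:hyp-sys}.
\end{proof}

\section{Applications of the embeddings}\label{sec:app}

From now on all systems are structural. By Lemma~\ref{lem:axiom}, $\LJ+\bS$ captures the logic axiomatised by $\{\alpha(S):S\in\bS\}$. Unfolding the definition of $\alpha(S)$ gives the following criterion.
\begin{itemize}
\item[$(\dagger)$] A rooted model refutes $\alpha(S)$ iff there is a monotone map $g$ from the non-bottom rules of $S$ to its worlds, such that each $g(r)$ forces the antecedent of $\alpha_r$, and $g(t)\nVdash\beta_t$ for each top rule $t$.
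\end{itemize}

\subsection{Analytic calculi}

Let $W$ be a finite frame and $n\ge2$. Let $T_n(W)$ be the tree of sequences $w_1\le\dots\le w_l$ in $W$ with $0\le l<n$, ordered by extension. Let $T^+_n(W)$ be the set of its non-empty sequences, and $e(c)$ the last entry of $c$.

Let $M$ be a model on $W$ for a finite set $P$ of variables, each true somewhere, and let $P_w$ be the set of variables true at $w$. Call $\Theta\subseteq P$ \emph{void} if no $P_w$ includes it. We define an $n$-system $S_n(M)$ on the tree $T_n(W)$, reading the elements of $P$ as shared metavariables for formulae.
\begin{itemize}
\item The empty sequence is the bottom rule.
\item Every other $c$ has conclusion $P_{e(c)},\Gamma\seq\Pi$, with $\Pi$ local, and a side premiss $\Theta,\Gamma\seq{}$ for each void $\Theta$.
\item A leaf $c$ has in addition the side premisses $p,\Gamma\seq\Pi$ for $p\in P\setminus P_{e(c)}$.
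\end{itemize}
Every metavariable in a premiss of $\Hr_{S_n(M)}$ occurs in its conclusion.

\begin{lemma}\label{lem:refute}
A rooted frame $V$ refutes $\alpha(S_n(M))$ iff there are a valuation of $P$ on $V$ and a monotone map $f:T_n^+(W)\to V$ such that
\begin{enumerate}
\item[(1)] the variables of $P$ true at $f(c)$ are exactly those in $P_{e(c)}$;
\item[(2)] no void set is true at a world $y\geq f(c)$, for any $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take for $f$ the map given by $(\dagger)$. Then (2) holds and $f(c)$ forces $P_{e(c)}$. Let $\pi_c$ be the variable for the succedent of a leaf $c$. For $p\notin P_{e(c)}$, the world $f(c)$ forces $p\to\pi_c$ but not $\pi_c$, so it does not force $p$. Every other $c$ extends to a leaf with the same last entry, so (1) follows by persistence. Conversely, interpret $\pi_c$ as $\bigvee(P\setminus P_{e(c)})$ and use $(\dagger)$.
\end{proof}

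\begin{theorem}\label{thm:analytic}
For an intermediate logic $L$ the following are equivalent:
\begin{enumerate}
\item $L$ is captured by $\LJ+\bS$ for some set $\bS$ of structural systems;
\item $L$ is captured by an analytic calculus $\LJ+\bS$ with $\bS$ structural;
\item $L$ is captured by an analytic calculus $\NLJ+\Hr(\bS)$ with $\bS$ structural;
\item $L$ is a cofinal subframe logic.
\end{enumerate}
\end{theorem}

\begin{proof}
Items 2 and 3 are equivalent by the embeddings, and 2 implies 1.

To see that 1 implies 4, replace in $\alpha(S)$ each disjunction $\beta_r$ of an inner rule by $\bigwedge_i(\alpha_{r_i}\to\pi_r)\to\pi_r$, with $\pi_r$ a fresh variable. The result is disjunction-free. It follows from $\alpha(S)$, because the $\beta_r$ occur positively. It becomes equivalent to $\alpha(S)$ on substituting $\beta_r$ for each $\pi_r$.

Assume 4, and let $\bS$ consist of all $S_n(M)$ with $\alpha(S_n(M))\in L$. Then $\LJ+\bS$ is sound for $L$. Let $\Phi$ be the set of subformulae of $C_0=\Gamma_0\seq\Pi_0$, and suppose that $C_0$ has no cut-free $\Phi$-derivation. We show that $C_0^*\notin L$, using the points of Section~\ref{sec:points} with cut disallowed.

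\smallskip\noindent\textbf{\emph{A finite set of points.}} Maximality and the rules of $\LJ$ give the following for every point $X$ and formulae in $\Phi$.
\begin{itemize}
\item[(L)] $\bot\notin X$. If $\varphi\wedge\psi\in X$, then $\varphi,\psi\in X$. If $\varphi\vee\psi\in X$, then $\varphi\in X$ or $\psi\in X$. If $\varphi\to\psi\in X$, then $\psi\in X$ or $X\nvdash\varphi$.
\item[(R)] If $X\nvdash p$, then $p\notin X$. If $X\nvdash\varphi\wedge\psi$, then $X\nvdash\varphi$ or $X\nvdash\psi$. If $X\nvdash\varphi\vee\psi$, then $X\nvdash\varphi$ and $X\nvdash\psi$. If $X\nvdash\varphi\to\psi$, there is a \emph{witness}: a point $Y\supseteq X$ with $\varphi\in Y$ and $Y\nvdash\psi$. We take $Y=X$ when $\varphi\in X$.
\end{itemize}
Choose a point $X_0\supseteq\Gamma_0$ with $X_0\nvdash\Pi_0$. For each $\Theta\subseteq\Phi$ with $X_0\nvdash\Theta\seq{}$, choose a point including $X_0\cup\Theta$. Close under chosen witnesses. A witness $Y\neq X$ contains more formulae than $X$, so we obtain a finite set $W$, which we order by inclusion.

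Let $M$ be the model on $W$ with a variable $q_\varphi$ for each $\varphi\in\Phi\cap\bigcup W$, true at $X$ iff $\varphi\in X$. Put $n=|W|+1$.

\smallskip\noindent\textbf{\emph{The axiom $\alpha(S_n(M))$ is not in $L$.}} Otherwise $S_n(M)\in\bS$, and we consider its instance $q_\varphi\mapsto\varphi$. By the choice of $W$, we have $X_0\vdash\Theta\seq{}$ for each void $\Theta$. By Lemma~\ref{lem:points}(b), $X_0$ contains a child $c$ of the bottom rule, so $c\in e(c)$. If a middle rule $c$ satisfies $c\in e(c)$, the same lemma gives a child $c'\in e(c)\subseteq e(c')$.

Hence some top rule $c$ belongs to $X=e(c)$. Let $X$ be maximal with $X\nvdash\Pi$. Then $X\vdash\varphi\seq\Pi$ for every $\varphi\in\Phi\setminus X$. All premisses of $c$ are therefore available, and applying $c$ gives $X\vdash\Pi$, a contradiction.

\smallskip\noindent\textbf{\emph{A countermodel on an $L$-frame.}} By Theorem~\ref{thm:known}, some finite rooted $L$-frame $V$ refutes $\alpha(S_n(M))$. Take a valuation and a map $f$ as in Lemma~\ref{lem:refute}. Let $V'$ consist of the worlds $f(c)$ for strictly increasing $c$, together with the maximal worlds of $V$ above them. This is a subposet of a generated subframe of $V$, containing all its maximal points. So $V'$ is an $L$-frame.

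Put $f(c)\sim e(c)$ for strictly increasing $c$. For each remaining $y\in V'$, use (2) to choose one maximal element $X$ of $W$ that contains every $\varphi$ with $y\Vdash q_\varphi$, and put $y\sim X$. Then:
\begin{itemize}
\item[(a)] if $y\le y'$, $y\sim X$ and $y'\sim X'$, then $X\cap\Phi\subseteq X'$;
\item[(b)] if $y\sim X$ and $X\subseteq X'\in W$, then $y'\sim X'$ for some $y'\ge y$.
\end{itemize}
For (a), if $y$ is one of the remaining worlds, then $y'=y$ and $X'=X$. Otherwise use (1) and the persistence of the $q_\varphi$. For (b), if $X\ne X'$ then $X$ is not maximal, so $y=f(c)$ with $c$ strictly increasing and $e(c)=X$. By the choice of $n$ we can extend $c$ by $X'$.

Make a variable $p\in\Phi$ true at $y\in V'$ iff $p\in X$, where $y\sim X$. By (a) this is well defined and persistent. By induction on $\varphi\in\Phi$, whenever $y\sim X$,
\[
\varphi\in X\text{ implies }y\Vdash\varphi,\qquad X\nvdash\varphi\text{ implies }y\nVdash\varphi .
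\]
All cases except implication are immediate from (L) and (R). If $\varphi\to\psi\in X$, $y\le y'$ and $y'\sim X'$, then $\varphi\to\psi\in X'$ by (a). So $y'\Vdash\psi$ or $y'\nVdash\varphi$ by (L). If $X\nvdash\varphi\to\psi$, apply (b) to its witness. Since $y\sim X_0$ for some $y$, the frame $V'$ refutes $C_0^*$.
\end{proof}

\begin{remark}\label{rem:subframe}
Suppose that middle rules have no side premisses, and that in each top rule all succedents are one local metavariable, as in~\cite[Definition~2.1]{CG18}. Such systems capture exactly the subframe logics, again analytically. Their axioms do not involve $\bot$. Conversely, delete the premisses $\Theta,\Gamma\seq{}$ from $S_n(M)$, drop condition (2), and add no maximal worlds to $V'$.
\end{remark}

\subsection{The hierarchy of levels}

For finite rooted frames, write $W\preceq_nV$ if there is a monotone map $f:T_n^+(W)\to V$ such that
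\begin{itemize}
\item $f(c)\le f(d)$ implies $e(c)\le e(d)$;
\item for every set $A$ of sequences, if $f[A]$ has an upper bound in $V$, then $e[A]$ has one in $W$.
\end{itemize}
The next theorem provides for every level a characterisation of the kind given for hypersequents in~\cite{Lau}.

\begin{theorem}\label{thm:levels}
Let $n\ge2$. An intermediate logic $L$ is captured by a set of structural $n$-systems iff it has the finite model property and, whenever $W\preceq_nV$ and $V$ is an $L$-frame, $W$ is an $L$-frame.
\end{theorem}

\begin{proof}
Suppose that $L$ is so captured. It has the finite model property by Theorems~\ref{thm:analytic} and~\ref{thm:known}. Let $f$ witness $W\preceq_nV$, and let a model on $W$ refute $\alpha(S)$ for an $n$-system $S$. We show that $V$ refutes $\alpha(S)$.

For $y\in V$ let $\ub(y)$ be the set of upper bounds in $W$ of $\{e(c):f(c)\le y\}$. This set is non-empty and shrinks as $y$ grows. Moreover $\ub(f(c))=\{w:w\ge e(c)\}$. Make a variable true at $y$ iff it is true throughout $\ub(y)$. Then $f(c)$ and $e(c)$ force the same variables.

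Let $\Delta\seq\Lambda$ be a sequent of variables with $e(c)\Vdash(\Delta\seq\Lambda)^*$. If $y\ge f(c)$ forces $\Delta$, then every world of the non-empty set $\ub(y)$ forces $\Delta$ and lies above $e(c)$. So $\Lambda$ is non-empty and $y$ forces it. Thus $f(c)\Vdash(\Delta\seq\Lambda)^*$.

Now take $g$ for $W$ as in $(\dagger)$. Let $c(r)\in T_n^+(W)$ list the values of $g$ along the branch of $S$ up to $r$. By the last two paragraphs, $r\mapsto f(c(r))$ satisfies $(\dagger)$ in $V$.

Conversely, assume the two conditions. For a finite rooted $W$, let $M_W$ be the model with a variable $q_w$ for each $w\in W$, true exactly at the worlds $\geq w$. By Lemma~\ref{lem:refute}, $W$ refutes $\alpha(S_n(M_W))$ via $e$. By the same lemma, any finite rooted $V$ refuting this axiom satisfies $W\preceq_nV$. Hence the systems $S_n(M_W)$, for $W$ not an $L$-frame, capture a logic with the same finite rooted frames as $L$. Both logics have the finite model property, so they coincide.
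\end{proof}

Recall that $\BD_n$ is the logic of the frames whose chains have at most $n$ elements. It is axiomatised by $p_1\vee(p_1\to p_2\vee(p_2\to\cdots(p_n\vee\neg p_n)))$; see~\cite{CZ}.

\begin{corollary}\label{cor:strict}
Let $n\ge2$. The single $(n+1)$-system $\Bd_n$ gives an analytic calculus for $\BD_n$. No logic $L$ with $\IL\subsetneq L\subseteq\BD_n$ is captured by structural $n$-systems.
\end{corollary}

\begin{proof}
The axiom $\alpha(\Bd_n)$ is the formula above with each disjunct $p_i$ replaced by $(p_i\to\pi_i)\to\pi_i$, so it also axiomatises $\BD_n$.

Suppose that $C_0$ has no cut-free derivation within its subformulae. Arrange a point $X_0$ as in Theorem~\ref{thm:analytic}, and its iterated proper witnesses, in a tree. By (L) and (R), this tree refutes $C_0^*$ when $p$ is made true at the points containing it. Suppose that it has a branch $X_0\subset\dots\subset X_n$, and choose formulae $\varphi_i\in X_i\setminus X_{i-1}$. In the corresponding instance of $\Bd_n$ we have $t_i\notin X_{i-1}$, by maximality of $X_{i-1}$. Lemma~\ref{lem:points}(b) then gives $r_i\in X_i$ for $i=0,\dots,n$. But $r_n,\varphi_n\in X_n$ yield $X_n\vdash\Pi$ for every $\Pi$, which is impossible. So the tree is a $\BD_n$-frame and $C_0^*\notin\BD_n$.

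For the second claim, the inclusion map witnesses $W\preceq_nT_n(W)$ for every finite rooted $W$, and $T_n(W)$ is a $\BD_n$-frame. By Theorem~\ref{thm:levels}, a logic $L\subseteq\BD_n$ captured by structural $n$-systems is valid in all finite rooted frames. Hence $L=\IL$.
\end{proof}

\subsection{Finite calculi}

The axiom of a structural 2-system lies in the class $\mathcal P_3$ of~\cite{CGT}. Consequently every finite set of such systems has a finite analytic equivalent~\cite[Section~5.1]{CG18}. We show that this fails at level three.

Write $\delta(p_1,\dots,p_l)$ for $\bigwedge_{i<j}\neg(p_i\wedge p_j)$. Let $L_0$ be axiomatised by the following two formulae, in the second of which $i$ ranges over $1,2,3$:
\begin{align*}
\alpha_1={}&\bigl(\delta(p_1,p_2)\wedge u\to\neg p_1\vee\neg p_2\bigr)\vee\bigl(\delta(q_1,q_2)\wedge\neg u\to\neg q_1\vee\neg q_2\bigr),\\
\alpha_2={}&\bigl(\delta(p_1,p_2,p_3)\wedge\neg u\wedge\textstyle\bigwedge_i\neg q_i\to\bigvee_i\neg p_i\bigr)\\
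&\vee\bigl(\delta(q_1,q_2,q_3)\wedge\neg u\wedge\textstyle\bigwedge_i\neg p_i\to\bigvee_i\neg q_i\bigr)\vee\neg u .
\end{align*}
Each is the axiom of a structural 3-system. The negated disjuncts are top rules without premisses, and the negations in the antecedents are side premisses of middle rules. In particular, $L_0$ has the finite model property.

Let $\Max(x)$ be the set of maximal worlds above or equal to $x$. A finite rooted frame validates $\alpha_1$ and $\alpha_2$ iff, for all worlds $x,y$:
\begin{itemize}
\item[(A)] if $\Max(x)$ and $\Max(y)$ have at least two elements each, they intersect;
\item[(B)] if $\Max(x)\setminus\Max(y)$ and $\Max(y)\setminus\Max(x)$ have at least three elements each, then $\Max(x)\cup\Max(y)$ contains every maximal world.
\end{itemize}
Indeed, if $\alpha_1$ or $\alpha_2$ fails, the worlds witnessing the failure of its two implications violate (A) or (B), respectively. Conversely, given a violation, make each $p_i$ and $q_i$ true at just one of the maximal worlds concerned. Make $u$ true at the worlds $\ge x$ for (A), and at just the omitted maximal world for (B).

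\begin{theorem}\label{thm:nofinite}
There is no finite $\mathcal A\subseteq L_0$ such that every $\varphi\in L_0$ follows in $\IL$ from instances of members of $\mathcal A$ by conjunctions of subformulae of $\varphi$ and $\bot$. Hence, for no finite set $\bS$ of structural systems does $\LJ+\bS$ or $\NLJ+\Hr(\bS)$ capture $L_0$ with the subformula property.
\end{theorem}

\begin{proof}
The second statement follows from the first by Lemma~\ref{lem:axiom} and the embeddings. For the first, let $\mathcal A\subseteq L_0$ be finite, and let $k\geq 2$ exceed the number of variables in each of its members. We construct $\varphi_k\in L_0$ and a model that refutes $\varphi_k$ but satisfies all the permitted instances.

\smallskip\noindent\textbf{\emph{The model.}} Consider the disjoint sets
\[
A=\{a_0,\dots,a_3,z_1,\dots,z_k\},\qquad A'=\{a'_0,\dots,a'_3,z'_1,\dots,z'_k\}.
\]
Put $G=A\cup A'$ and $E_j=G\setminus\{a_0,a'_0,z_j,z'_j\}$ for $1\le j\le k$. Below, $s$ ranges over $A,A',E_1,\dots,E_k$ and $g$ over $G$.

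The frame $W_k$ has a root, the worlds $s$, and a chain $\hat g<g$ for each $g$. Its order is generated by these chains and by $s<\hat g$ for $g\in s$, the root lying below everything. Thus $\Max(s)=s$. The valuation is as follows:
\begin{itemize}
\item $p_g$ is true at $\hat g$ and $g$;
\item $p_s$ is true at the worlds $\ge s$, and in addition $p_A$ and $p_{A'}$ are both true at all $z_j$ and $z_j'$;
\item $t$ is true at the maximal worlds.
\end{itemize}
Let $\nu$ be the conjunction of the formulae $\neg\bigwedge\Theta$, where $\Theta$ ranges over the void sets of variables $p_g,p_s$. Put
\[
\varphi_k\;=\;\nu\to\bigvee_s\Bigl(p_s\to\bigvee_{g\in s}(p_g\to t)\Bigr).
\]
The formula $\nu$ is true everywhere and $p_g\to t$ fails at $\hat g$. So the root refutes $\varphi_k$.

\smallskip\noindent\textbf{\emph{The formula $\varphi_k$ is in $L_0$.}} Otherwise it fails in a model on a finite rooted $L_0$-frame, and we may assume that $\nu$ is true throughout this model. For each $s$ there is a world $\bar s\Vdash p_s$ such that, for every $g\in s$, some world of $\Max(\bar s)$ forces $p_g$. The following sets are void in $W_k$, so no world of the present model forces any of them:
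\[
\begin{array}{c}
\{p_g,p_h\}\ (g\ne h),\qquad\{p_A,p_{a'_i}\},\qquad\{p_{A'},p_{a_i}\},\\[.5ex]
\{p_{E_j},p_g\}\ (g\notin E_j),\qquad\{p_A,p_{A'},p_{E_1},\dots,p_{E_k}\}.
\end{array}
\]
By (A) there is $\mu\in\Max(\bar A)\cap\Max(\bar A')$. It forces $p_A$ and $p_{A'}$, so $\mu\nVdash p_{E_j}$ for some $j$. It cannot force both $p_{z_j}$ and $p_{z'_j}$. By symmetry, assume that $\mu\nVdash p_{z_j}$. Also $\mu\nVdash p_{a_0}$, since $\mu\Vdash p_{A'}$.

Now $\Max(\bar A)\setminus\Max(\bar E_j)$ contains three distinct worlds: $\mu$, one forcing $p_{z_j}$, and one forcing $p_{a_0}$. The set $\Max(\bar E_j)\setminus\Max(\bar A)$ contains three distinct worlds forcing $p_{a'_1}$, $p_{a'_2}$ and $p_{a'_3}$. Finally, there is a maximal world forcing $p_{a'_0}$, and it lies above neither $\bar A$ nor $\bar E_j$. This contradicts (B).

\smallskip\noindent\textbf{\emph{Identifying one pair gives an $L_0$-frame.}} Let $W_k^j$ be obtained from $W_k$ by identifying the maximal worlds $z_j$ and $z_j'$. The quotient map is a p-morphism. In $W_k^j$ only the root and the worlds $s$ see more than one maximal world. The worlds $A$ and $A'$ share the identified world, and any other two of these worlds share $a_1$ or $a_1'$. So (A) holds.

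A pair satisfying the hypothesis of (B) must consist of two worlds $s$. Neither can be an $E_l$, because $s\setminus E_l$ has at most two elements for every $s$. So the pair is $A,A'$, and these two see all maximal worlds. Thus (B) holds.

\smallskip\noindent\textbf{\emph{The permitted instances are true in $W_k$.}} Every subformula of $\varphi_k$ is $\bot$, or a conjunction of variables $p_g,p_s$, or true at all maximal worlds. No $p_s$ distinguishes $z_j$ from $z_j'$, and each $p_g$ is true at only one maximal world. Hence a conjunction of subformulae and $\bot$ distinguishes $z_j$ from $z_j'$ for at most one $j$.

An instance of a member of $\mathcal A$ uses fewer than $k$ such conjunctions. So there is a $j$ for which none of them distinguishes $z_j$ from $z'_j$. Their truth sets are then preimages of upsets of $W_k^j$. Since $W_k^j$ validates $\mathcal A$ and p-morphisms preserve truth, the instance is true throughout the model on $W_k$. As this model refutes $\varphi_k$, the instances do not imply $\varphi_k$.
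\end{proof}

\noindent\textbf{Final Remark.}
A finitely axiomatised cofinal subframe logic is decidable, so the analytic set of systems that Theorem~\ref{thm:analytic} provides for it is decidable as well. Theorem~\ref{thm:nofinite} shows that this set cannot always be made finite, even if cuts on subformulae are allowed.

Three questions are not settled here. Our analytic calculi use systems of all levels, and we have not determined whether a bounded level always suffices for a logic defined by $n$-systems. The systems for $L_0$ use empty succedents, so the counterexample does not cover the restricted systems of Remark~\ref{rem:subframe}. Finally, we have not determined the optimal increase in the size of derivations under the two embeddings.

\end{document}
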